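# Dual Little Strings beyond Abelian Orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The threefolds $X_{N,M}$ obey a flop duality that preserves $NM$ and $\gcd(N,M)$. We extend it from the torus to every closed five-brane web with globally defined charges, and we prove a converse. Two such webs have unrefined partition functions related by the flop formula if and only if their dual surfaces lie in one $GL(2,\mathbb Z)$ orbit. For all finite covers of the $X_{1,1}$ web, abelian or not, the duality that fixes the preferred direction also holds in a general $\Omega$-background. Dihedral orbifolds of $X_{1,1}$ give all-order dualities between heterotic little string quivers at special flavour masses. Webs on the Klein bottle give a dual of the theory with symmetric and antisymmetric matter.

## I. Introduction

Little string theories (LSTs) of A-type are engineered by the double elliptic Calabi–Yau threefolds $X_{N,M}$, whose brane webs are drawn on a torus. Hohenegger, Iqbal and Rey [1] found that flops connect $X_{N,M}$ to $X_{N',M'}$ when

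$$NM=N'M',\qquad \gcd(N,M)=\gcd(N',M'). \tag{1.1}$$

Bastian, Hohenegger, Iqbal and Rey [2] proved the resulting identity of refined partition functions for $\gcd(N,M)=1$. For any gcd, Haghighat and Sun [3] established the duality of the Seiberg–Witten curves. The duality has since been used to produce dual gauge theories and non-perturbative symmetries [4,5]. These results concern abelian orbifolds of $X_{1,1}$, and [2] ends by asking whether other orbifold groups lead to flop dualities as well.

We attach to each closed web $W$ a flat surface $\Sigma_W$, which for $X_{N,M}$ is the periodic Newton polygon. Our main result is that, for webs with globally defined charges, the unrefined partition functions satisfy

$$Z_W\ \text{is dual to}\ Z_{W'}\quad\Longleftrightarrow\quad \Sigma_W\cong\Sigma_{W'}\ \text{as integral affine surfaces}. \tag{1.2}$$

For the torus the right-hand side is (1.1). We also obtain three new families of dualities.

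1. Orbifolds of $X_{1,1}$ by $(\mathbb Z_{2N}\times\mathbb Z_{2M})\rtimes\mathbb Z_2$ give the quivers $Sp(N)\times U(2N)^{M-1}\times Sp(N)$ with sixteen flavours of special masses. Their unrefined partition functions are dual whenever (1.1) holds.
2. The refined identity of [2] holds for covers with any finite monodromy group, with no consistency conditions on the Kähler parameters.
3. Flops on the Klein bottle relate the $U(N)$ theory with symmetric and antisymmetric matter to a folded M-string quiver, in the unrefined limit.

Several ingredients are known. The local flop identity is due to Iqbal and Kashani-Poor and to Konishi and Minabe, and in the refined case to Taki and to Awata and Kanno [6]. We include a short derivation. Section IV C adapts the Delaunay argument for flat surfaces [7]. Describing an O7-plane as a $\mathbb Z_2$ quotient with frozen flavours is an idea used by Kim, Li, Yagi and Zhu [8]. Heterotic T-dualities are known from geometry [9], and heterotic elliptic genera have been computed at low string number [10]. To our knowledge, (1.2), the non-abelian cases and the Klein bottle identity are new.

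Section II defines the webs and states the results. Section III works out the dihedral orbifolds, and Section IV gives the general proofs. Section V treats the Klein bottle and Section VI concludes. Notation and identities are collected in Appendix A.

## II. Closed Brane Webs and their Partition Functions

### A. Webs and flops

Let $\Sigma_W$ be a connected closed surface glued from finitely many lattice triangles of area $\frac12$. Sides are identified in pairs by elements of $GL(2,\mathbb Z)\ltimes\mathbb Z^2$ that put the two triangles on opposite sides of the common segment. The web $W$ is the dual trivalent graph. Its faces are the corners of the triangles, which we treat as marked points.

If an edge is dual to the side $PP'$, with opposite corners $O,O'$, then

$$O+O'+n'P+nP'=0,\qquad n+n'=-2. \tag{2.1}$$

The integers $n,n'$ are the self-intersections of the curve in the faces $P,P'$. Every edge $e$ carries an independent Kähler parameter $Q_e$. The consistency conditions of [2], which say that hexagons close, are a specialisation of these parameters.

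Suppose $e$ has type $(-1,-1)$ and joins distinct vertices. Its two triangles form a parallelogram, and the flop exchanges the diagonals without changing $\Sigma_W$. By (2.1), on each of the four adjacent half-edges the integer in the face bordering $e$ rises by one and the other integer drops by one. The new parameters are

$$Q'_e=Q_e^{-1},\qquad Q'_a=Q_aQ_e^{A(e,a)}, \tag{2.2}$$

where $A(e,a)$ counts the ends of $a$ that lie on $e$. This moves one length through zero with the four legs held fixed, so it preserves the consistency conditions.

We say that $W$ has **global charges** if all gluing maps have linear part $\pm1$. Such a web has no edge from a vertex to itself, since a triangle has no parallel sides. We write $\Sigma_W\cong\Sigma_{W'}$ if a homeomorphism matches the marked points and is given in charts by elements of $GL(2,\mathbb Z)\ltimes\mathbb Z^2$.

A web with global charges is **coloured** if all its edges have type $(-1,-1)$. Only three directions $h,v,m$ then occur. A coloured web is the same as a connected trivalent graph with one edge of each colour at every vertex. The colours define three involutions of the vertex set. Flopping all $v$-edges and exchanging the names $h$ and $v$ gives a new coloured web $TW$:

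$$T:\ (\iota_h,\iota_v,\iota_m)\longmapsto(\iota_v,\ \iota_v\iota_h\iota_v,\ \iota_m). \tag{2.3}$$

If the graph is bipartite, $\sigma=\iota_h\iota_v$ and $\tau=\iota_m\iota_v$ permute the white vertices. Then $W$ is the cover of the $X_{1,1}$ web with monodromy $(\sigma,\tau)$, and $\Sigma_W$ is a square-tiled surface. The move $T$ acts by $(\sigma,\tau)\mapsto(\sigma,\tau\sigma)$. For $X_{N,M}$, the permutations are the translations $\sigma=(1,-1)$ and $\tau=(0,-1)$ of $\mathbb Z_N\times\mathbb Z_M$.

### B. Partition functions

With the operators of Appendix A and $\gamma=\sqrt{q/t}$, define

$$V_\alpha=\Gamma_-(x_\alpha)\gamma^{L_0}\Gamma_+(y_\alpha),\qquad \bar V_\alpha=\Gamma_-(x_\alpha)^{-1}\gamma^{-L_0}\Gamma_+(y_\alpha)^{-1}. \tag{2.4}$$

At $q=t$ we use the topological vertex in the form

$$C_{\lambda\mu\nu}=q^{(\kappa_\mu-\kappa_\lambda)/4}H_\nu\,\langle\lambda^t|V_\nu|\mu\rangle. \tag{2.5}$$

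This is the usual vertex multiplied by $q^{-(\kappa_\lambda+\kappa_\mu+\kappa_\nu)/4}$. It obeys $C_{\lambda\mu\nu}=C_{\mu\nu\lambda}=C_{\mu^t\lambda^t\nu^t}$ [11].

Choose an orientation near each vertex and list its three partitions anticlockwise. The two halves of an edge carry transposed partitions if the orientations agree along it, and equal partitions otherwise. The unrefined partition function is

$$Z_W=\sum_{\{\lambda\}}\ \prod_{e}\big((-1)^{n_R}Q_e\big)^{|\lambda_e|}q^{(n_R-n_L)\kappa_{\lambda_e}/4}\prod_{\rm vertices}C. \tag{2.6}$$

Here $\lambda_e$ sits on either half of $e$, and $n_L,n_R$ are the integers to its left and right, seen from its vertex. The symmetries of $C$ make $Z_W$ independent of all choices.

In a coloured web the $h$- and $v$-edges form closed strips. Orient a strip and call the tails of its $v$-edges white. Let the $m$-legs carry $\alpha_i$ at white vertices and $\beta_i^t$ at black vertices. The amplitude of the strip is

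$$\mathcal W=\mathrm{Tr}\prod_{i=1}^{r}V_{\alpha_i}\,Q_{v_i}^{L_0}\,\bar V_{\beta_i}\,Q_{h_i}^{L_0}. \tag{2.7}$$

For a bipartite web we place the refined vertex $C(t,q)$ of [12] at white vertices and $C(q,t)$ at black ones, with $m$ preferred. The framing factors on $h$- and $v$-edges cancel. The identity $s_{\mu^t/\eta^t}(x)=(-1)^{|\mu|-|\eta|}\langle\mu|\Gamma_-(x)^{-1}|\eta\rangle$ turns each black vertex into a matrix element of $\bar V$ and absorbs the signs of these edges. The result is

$$\mathcal Z_W=\sum_{\{\alpha\}}\ \prod_{e\in m}(-Q_e)^{|\alpha_e|}\hat Z_{\alpha_e}\prod_{\rm strips}\mathcal W. \tag{2.8}$$

The amplitude $\mathcal W$, evaluated in (A.5), is the building block of [2].

At $q=t$, Eq. (2.8) equals (2.6) for every coloured web. An $m$-edge joining two white or two black vertices then enters the strips once as $\alpha$ and once as $\alpha^t$.

### C. Statement of the dualities

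Let $c(Q)=\prod_{i,j\ge1}(1-Qq^{i-1/2}t^{j-1/2})$ be the conifold factor.

**Theorem 1.** *For every bipartite coloured web, and generic $q,t$,*

$$\frac{\mathcal Z_W(Q)}{\prod_{e\in v}c(Q_e)}=\frac{\mathcal Z_{TW}(Q')}{\prod_{e\in v}c(Q_e^{-1})}. \tag{2.9}$$

*Here $Q'_e=Q_e^{-1}$ for the $v$-edges of $W$. Every other parameter is multiplied by those of the $v$-edges at its two ends.*

For the converse we need a notion of duality that makes no reference to the webs. The free energy $F_W=\log Z_W$ is a series indexed by the lattice freely generated by the edges. We call $Z_W$ and $Z_{W'}$ **dual** if, under some isomorphism of these lattices, $F_W$ and $F_{W'}$ agree on all but finitely many lines through the origin. On each exceptional line, with primitive vector $\beta$, we require

$$F_W=\sum_{j\geq1} d_j\log c(Q^{j\beta}),\qquad F_{W'}=\sum_{j\geq1} d_j\log c(Q^{-j\beta}), \tag{2.10}$$

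with finitely many non-zero integers $d_j\ge0$. This is the general form of the flop formula, and it is an equivalence relation.

**Theorem 2.** *For webs with global charges, the following are equivalent:*

1. *$Z_W$ and $Z_{W'}$ are dual.*
2. *$W'$ is obtained from $W$ by flops.*
3. *$\Sigma_W\cong\Sigma_{W'}$.*

*Moreover, every lattice isomorphism realising a duality is induced by flops followed by an isomorphism of webs.*

## III. Partition Function of the Dihedral Orbifolds

### A. The web and its expansion

The threefold $X_{2N,2M}$ resolves an abelian orbifold of $X_{1,1}$. Dividing also by the inversion of the abelian surface fibre enlarges the orbifold group to $(\mathbb Z_{2N}\times\mathbb Z_{2M})\rtimes\mathbb Z_2$. The resulting coloured web $Y_{N,M}$ has

$$\Sigma=\mathbb R^2/(\Lambda\rtimes\{\pm1\}),\qquad \Lambda=2M\mathbb Z\oplus2N\mathbb Z. \tag{3.1}$$

This is a sphere. The web has $6NM$ edges, four triangular faces and $2NM-2$ hexagons. In this subsection and the next we set $q=t$ and require the hexagons to close.

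Let $m$ be dual to the vertical segments. There are $M$ strips, lying between the lines $x=0,\dots,M$, and all have the same period $p$. Line $i$ is crossed by $2N$ legs with positions $u_{i,a}$ and partitions $\alpha_{i,a}$.

On the lines $i=0$ and $i=M$, the inversion glues leg $a$ to leg $\bar a=2N+1-a$. Hence $\alpha_{i,\bar a}=\alpha_{i,a}^t$. After a rescaling, which only introduces a bifundamental mass, also $u_{i,\bar a}=u_{i,a}^{-1}$.

Cut each strip along $y=0$ and insert (A.6) into (2.8). The factors $f^{\pm1/2}$ cancel between the two ends of each $m$-edge. At the end nodes this uses $f_{\alpha^t}=f_\alpha^{-1}$. By (A.7), closure of the hexagons makes the remaining monomial the same for all edges on one line. Calling it $\mathfrak q_i$, we find

$$Z_{Y_{N,M}}=Z_\emptyset\sum_{\{\alpha\}}\prod_{i=0}^M\mathfrak q_i^{k_i}\ \frac{B_0B_1\cdots B_{M-1}}{D_0\,D_1^2\cdots D_{M-1}^2\,D_M}. \tag{3.2}$$

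Here $Z_\emptyset$ is the term with empty partitions, $k_i$ counts the boxes on the edges of line $i$, and

$$\begin{aligned}B_i&=\prod_{a,b}\vartheta_{\alpha_{i,a}\alpha_{i+1,b}}(u_{i,a}/u_{i+1,b}),\\ D_i&=\prod_a\prod_{\square\in\alpha_{i,a}}\vartheta(q^{\mathsf h(\square)})\ \prod_{a<b}\vartheta_{\alpha_{i,a}\alpha_{i,b}}(u_{i,a}/u_{i,b}).\end{aligned} \tag{3.3}$$

### B. Gauge theory interpretation

The factor $B_i$ is a bifundamental hypermultiplet, and $D_i^{-2}$ is a $U(2N)$ vector multiplet. To identify an end node, put

$$\mathsf U=\sum_au_a,\qquad \mathsf K=\sum_au_a\sum_{(i,j)\in\alpha_a}q^{j-i}=\sum_\phi(\phi+\phi^{-1}).$$

At $q=t$, the tangent character of the $Sp(N)$ instanton moduli space [13] at this fixed point is

$$\begin{aligned}&\mathsf{KU}+(q+q^{-1})S^2\mathsf K-2\Lambda^2\mathsf K\\ &\quad=\Big[\mathsf{KU}+\tfrac12(q-2+q^{-1})\mathsf K^2\Big]+\tfrac12(q+2+q^{-1})\sum_\phi(\phi^2+\phi^{-2}).\end{aligned} \tag{3.4}$$

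By (A.3), the bracket is half the $U(2N)$ tangent character, so it produces $D_0$. The last term produces $\prod_\phi\vartheta(\phi^2)^2\vartheta(q\phi^2)\vartheta(q^{-1}\phi^2)$. No sign depending on the partitions arises, because every factor of the total product occurs an even number of times.

The duplication formula for $\vartheta$ gives

$$\prod_{\mu^2\in\{1,\,p,\,q,\,pq\}}\vartheta(\mu\phi)\vartheta(\mu/\phi)\ \propto\ \vartheta(\phi^2)^2\vartheta(q\phi^2)\vartheta(q^{-1}\phi^2), \tag{3.5}$$

with a constant independent of $\phi$. Up to a rescaling of $\mathfrak q_0$, the factor $D_0^{-1}$ is therefore an $Sp(N)$ vector multiplet together with eight flavours of these masses.

Thus (3.2) is the Young diagram sum of the heterotic LST [14]

$$[SO(16)]-Sp(N)-U(2N)-\cdots-U(2N)-Sp(N)-[SO(16)],$$

with $M-1$ unitary nodes. For generic masses, the $Sp(N)$ contour integral has further poles [15]. They come from the factor that (3.5) cancels. We take (3.2) as the unrefined partition function at the masses (3.5).

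### C. Comparison of $Y_{N,M}$ with $Y_{N',M'}$

An isomorphism between two surfaces (3.1) lifts to an integral affine map of the plane that conjugates the two groups. It exists exactly when $\mathbb Z^2/\Lambda\cong\mathbb Z^2/\Lambda'$. Theorem 2 therefore gives

$$Z_{Y_{N,M}}\ \text{is dual to}\ Z_{Y_{N',M'}}\quad\Longleftrightarrow\quad(1.1). \tag{3.6}$$

The duality restricts to the locus where the hexagons close, so it relates the sums (3.2) to all instanton orders.

For example, $Y_{3,2}$ is covered by $X_{6,4}$. Three moves $T$ turn $\tau=(0,-1)$ into $(3,0)$, while $\sigma=(1,-1)$ is unchanged. These elements generate complementary subgroups of orders $2$ and $12$, so the new web is $X_{12,2}$. The moves commute with the inversion. Hence $Sp(3)\times U(6)\times Sp(3)$ is dual to $Sp(6)\times Sp(6)$, and the duality map is three iterations of the map in Theorem 1.

## IV. Duality for a General Web

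### A. Exchanging two vertices

Normal ordering with (A.1) gives

$$\begin{aligned}V_\alpha Q^{L_0}\bar V_\beta&=J_{\alpha\beta}(Q)\,\mathcal N,\\ (\gamma Q)^{L_0}\,\bar V_\beta Q^{-L_0}V_\alpha\,(Q/\gamma)^{L_0}&=J_{\beta\alpha}(Q^{-1})\,\mathcal N,\end{aligned} \tag{4.1}$$

with the same operator

$$\mathcal N=\Gamma_-(x_\alpha)\,\Gamma_-(\gamma Qx_\beta)^{-1}\,Q^{L_0}\,\Gamma_+(Qy_\alpha/\gamma)\,\Gamma_+(y_\beta)^{-1}.$$

The matrix elements of $\mathcal N$ are polynomials in $Q$. By (A.4), the following is therefore an identity between matrices of polynomials:

$$\frac{V_\alpha Q^{L_0}\bar V_\beta}{c(Q)}=(-Q)^{|\alpha|+|\beta|}\frac{f_\alpha}{f_\beta}\ (\gamma Q)^{L_0}\,\frac{\bar V_\beta Q^{-L_0}V_\alpha}{c(Q^{-1})}\,(Q/\gamma)^{L_0}. \tag{4.2}$$

### B. Proof of Theorem 1

Apply (4.2) to every $v$-edge in every trace (2.7). White and black vertices are exchanged along each such edge, which is the move (2.3).

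An $h$-edge between $v$-edges $e_1$ and $e_2$ acquires the operator $(Q_{e_1}/\gamma)^{L_0}(\gamma Q_{e_2})^{L_0}$, in which $\gamma$ cancels. An $m$-edge with partition $\alpha$ acquires $(-Q_{e_1})^{|\alpha|}f_\alpha$ at its white end and $(-Q_{e_2})^{|\alpha|}f_\alpha^{-1}$ at its black end, so the signs and $f_\alpha$ cancel.

In both cases the parameter is multiplied by $Q_{e_1}Q_{e_2}$. This proves (2.9), separately for each assignment of partitions to the $h$- and $m$-edges.

### C. Flop transformations

We now set $q=t$. Consider a $(-1,-1)$ edge with distinct ends in any closed web. Orient its ends compatibly, and let its legs carry $\alpha,\lambda,\beta,\lambda'$ in anticlockwise order. By (2.5),

$$\begin{aligned}\sum_\mu(-Q)^{|\mu|}C_{\lambda\mu\alpha}C_{\lambda'\mu^t\beta}&=(-1)^{|\lambda'|}q^{-\frac{\kappa_\lambda+\kappa_{\lambda'}}4}H_\alpha H_\beta\langle\lambda^t|V_\alpha Q^{L_0}\bar V_{\beta^t}|\lambda'\rangle,\\ \sum_\mu(-Q)^{-|\mu|}C_{\mu\lambda\beta}C_{\mu^t\lambda'\alpha}&=(-1)^{|\lambda|}q^{\frac{\kappa_\lambda+\kappa_{\lambda'}}4}H_\alpha H_\beta\langle\lambda^t|\bar V_{\beta^t}Q^{-L_0}V_\alpha|\lambda'\rangle.\end{aligned} \tag{4.3}$$

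These are the local amplitudes before and after the flop. Divide them by $c(Q)$ and $c(Q^{-1})$, respectively. By (4.2), the first is then the second multiplied by

$$(-Q)^{|\alpha|+|\beta|+|\lambda|+|\lambda'|}\,q^{(\kappa_\alpha+\kappa_\beta-\kappa_\lambda-\kappa_{\lambda'})/2}.$$

The flop raises $n_R-n_L$ by two on the legs $\alpha,\beta$ and lowers it by two on $\lambda,\lambda'$. This factor is thus exactly the change of the four edge weights in (2.6). If $W^e$ denotes the flopped web, we obtain

$$Z_W(Q)/c(Q_e)=Z_{W^e}(Q')/c(Q_e^{-1}). \tag{4.4}$$

This proves that statement 2 of Theorem 2 implies statement 1. It also implies statement 3, since flops preserve the surface.

To see that 3 implies 2, give $\Sigma_W$ the metric $x^2+xy+y^2$. Lattice vectors then have squared length $1$ or at least $3$, and every triangle has area $\sqrt3/4$. Suppose that a longest side $e$ has length greater than one.

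In either adjacent triangle, the opposite corner lies at height at most $\frac12$ and projects to the interior of $e$. There is only one such lattice point on each side, so the two triangles form a parallelogram. The other sides have length at least one, so the angles opposite $e$ are at least $120^\circ$. The flop therefore shortens $e$.

The sum of the squared lengths is a positive integer, so this process stops. It stops at the triangulation by all unit segments issuing from the marked points. That triangulation is coloured and does not depend on the one we started from. Hence any two triangulations of the same surface are connected by flops.

### D. The converse

Suppose that $Z_W$ and $Z_{W'}$ are dual. By the previous subsection we may assume that $W'$ is coloured. Put $s=q^{1/2}/(1-q)$.

**Step 1: a single edge.** Let $e$ have type $(k,-2-k)$ with $k\ge-1$. Setting all other parameters to zero gives

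$$Z_W|_e=\sum_\lambda\big((-1)^kQ\big)^{|\lambda|}q^{(k+1)\kappa_\lambda/2}H_\lambda^2=1+(-1)^ks^2Q+\cdots. \tag{4.5}$$

Assume that this equals $\prod_jc(Q^j)^{d_j}$ with $d_j\ge0$. The linear term forces $k$ to be odd.

If $k\ge1$, the coefficient of $Q^3$ is minus a sum of three $q$-series with positive coefficients. The one with $\lambda=(1,1,1)$ begins at $q^{3-3k}$. This is impossible, because every non-constant coefficient of the product is $O(q)$. Hence $k=-1$, and the Cauchy identity gives $Z_W|_e=c(Q)$.

**Step 2: removing exceptional lines.** Let $\omega'$ be the linear form equal to one on each edge of $W'$. On an exceptional line, $\beta$ is a non-negative combination of edges of $W$ and $\omega'(\beta)<0$. So some edge $e$ of $W$ has $\omega'(e)<0$.

The coefficient of $Q_e$ is non-zero in $F_W$ by (4.5), and it vanishes in $F_{W'}$. The line through $e$ is therefore exceptional. By Step 1, $e$ has type $(-1,-1)$, and $F_W=\log c(Q_e)$ on this line.

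Flop $e$. By (4.4), this line ceases to be exceptional and no other line changes. After finitely many flops we have $Z_W=Z_{W'}$.

**Step 3: reconstructing the web.** Each edge occurs in $F_W$, and the support of $F_W$ lies in the cone spanned by the edges. The two cones thus coincide, so the lattice isomorphism is a bijection of edges. By Step 1, all edges of $W$ have type $(-1,-1)$, so $W$ is coloured. It remains to recover the vertices and the colours from $Z_W$.

We have $C_{\square\emptyset\emptyset}=s$ and $C_{\square\square\emptyset}=1+s^2$. In any web with global charges, the coefficient of $Q_aQ_b$ is therefore $\pm s^{4-2A}(1+s^2)^A$, where $A=A(a,b)$. So $Z_W$ determines all the numbers $A$. By (2.2) and (4.4), it also determines them after any single flop.

Let an edge $e$ have ends $\{e,a,b\}$ and $\{e,a',b'\}$, where $a,a'$ share one colour and $b,b'$ share another. The list $a,a',b,b'$ is read off from $A(e,\cdot)$. There are two cases.

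- If an edge occurs twice in the list, this fixes both ends of $e$ and the pairs of equal colour.
- Otherwise, flop $e$. Its new ends are $\{e,a,b'\}$ and $\{e,a',b\}$. Thus $A$ drops on the pairs $ab$ and $a'b'$, rises on $ab'$ and $a'b$, and is unchanged on the two pairs of equal colour.

In both cases we know the two vertices, and we know how a colouring at one continues to the other. Since the web is connected, the bijection of edges extends to a graph isomorphism that permutes the colours. This is an isomorphism of webs, and Theorem 2 is proved.

### E. Finite covers

For $X_{N,M}$, let $k=\gcd(N,M)$. The element $\sigma$ has the maximal order $NM/k$, so it generates a direct summand. A power of $T$ therefore turns $\tau$ into a generator of a complement of order $k$. This is the untwisted web of $U(NM/k)^k$. Theorem 1 thus contains the result of [2] and covers every $k$.

Now let $(\sigma,\tau)$ generate an arbitrary finite group, acting on itself. The action of $GL(2,\mathbb Z)$ on square-tiled surfaces is the action of the outer automorphisms of the free group on two generators [16]. By Theorem 2, two such covers are dual exactly when their generating pairs are related by Nielsen transformations and a group isomorphism. All self-dualities come from affine automorphisms of $\Sigma_W$, whose linear parts form its Veech group.

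In genus two there is an explicit analogue of (1.1). Let $\sigma$ be an $N$-cycle and $\tau$ an $M$-cycle with one common letter, where $N,M\ge2$. This gives a primitive surface with $n=N+M-1$ squares and one cone point. Such surfaces form one $SL(2,\mathbb Z)$ orbit if $n=3$ or $n$ is even, and two orbits if $n\geq5$ is odd [17]. In the latter case the orbits are distinguished by whether $\sigma,\tau$ are both even permutations. Hence these webs are dual exactly when

$$N+M=N'+M',\quad\text{and }\ N\equiv N' \pmod 2\ \text{ if this sum is even}.$$

The restriction to $q=t$ cannot in general be dropped when the preferred colour is changed. Take two edges that meet only at one white vertex. By (2.8) and (A.5), the coefficient of $Q_aQ_b$ in $\log\mathcal Z_W$ is $\gamma\hat Z_\square$ for the pairs $hv$ and $vm$, but $\gamma^{-1}\hat Z_\square$ for $mh$. This pattern is not cyclically symmetric. It occurs for $\sigma=(12)$, $\tau=(13)$, where the single face closes identically and no consistency condition can remove the difference.

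## V. Webs on the Klein Bottle

Equation (4.4) did not use global charges. Divide the plane by the freely acting group generated by

$$(x,y)\mapsto(y+M,\,x),\qquad (x,y)\mapsto(x+N,\,y-N). \tag{5.1}$$

The quotient is a Klein bottle tiled by $NM$ squares. Cutting all squares along $(1,1)$ defines a web $K^+$, and cutting them along $(1,-1)$ defines $K^-$. If $Q_j$ are the parameters of the diagonals of $K^+$, then $NM$ applications of (4.4) give, at $q=t$,

$$\frac{Z_{K^+}(Q)}{\prod_jc(Q_j)}=\frac{Z_{K^-}(Q')}{\prod_jc(Q_j^{-1})}. \tag{5.2}$$

Expand both sides in the diagonals. The web $K^-$ is a circular $U(N)^M$ quiver that closes after a reflection, so one link is in the representation $(\mathbf N,\mathbf N)$. The web $K^+$ is a circular quiver with $2N$ nodes $U(M)$, folded by the reflection.

We spell out $M=1$. Closure of the hexagons gives all sides of the squares in $K^+$ one parameter $R$. The two end strips are one-sided. Their amplitude is a trace with the operator $|\mu\rangle\mapsto(-1)^{|\mu|}|\mu^t\rangle$ inserted, which reverses all oscillators:

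$$\mathcal M(\lambda)=\prod_{k\ge1}(1+R^k)^{-1}J_{\lambda\lambda}(R^k)^{(-1)^{k+1}}.$$

Listing the arguments of $\mathcal W$ in order along each strip, we have

$$\begin{aligned}Z_{K^+}&=\sum_{\{\lambda\}}\prod_{j=1}^N(-Q_j)^{|\lambda_j|}H_{\lambda_j}^2\ \mathcal M(\lambda_1)\,\mathcal M(\lambda_N)\prod_{j=1}^{N-1}\mathcal W(\lambda_j,\lambda_{j+1}),\\ Z_{K^-}&=\sum_{\{\alpha\}}\prod_{j=1}^N(-Q_j)^{-|\alpha_j|}H_{\alpha_j}^2\ \mathcal W(\alpha_N^t,\dots,\alpha_1^t,\alpha_1,\dots,\alpha_N).\end{aligned} \tag{5.3}$$

In the first line all strip edges have parameter $R$. In the second, the edge between neighbouring legs with indices $i,j$ has parameter $RQ_iQ_j$.

The legs on one side of the last strip sit at positions $u_j$ and those on the other at $u_j^{-1}$, with $\prod_ju_j^2=p^{\pm1/2}$. By (A.6), legs on the same side give a $U(N)$ vector multiplet. Legs on opposite sides give hypermultiplets with weights $u_iu_j$ for all ordered pairs. These are the weights of $S^2\oplus\Lambda^2$, with the mass frozen at a fraction of the period. A T-dual of this LST was found geometrically in [18]. We have not compared the two compactifications.

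As a check, take $N=1$. Partitions with at most two boxes reproduce, on either side of (5.2), the three terms of

$$1-2R\big[(1+s^2)-(1+2s^2)Q_1+s^2Q_1^2\big]+O(R^2).$$

## VI. Conclusions

The duality of $X_{N,M}$ is the torus case of a statement about all closed webs with global charges: the unrefined partition function, up to flops, is a complete invariant of the dual surface. The dihedral orbifolds give a positive answer to the question raised in [2] for one family of non-abelian groups, although these are not the products $\Gamma_1\times\Gamma_2$ suggested there.

The results have definite limits. Only Theorem 1 is refined, and the heterotic duality is proved only at the masses (3.5). The converse concerns the partition function as a series in all edge parameters, and we have not proved it after imposing the consistency conditions. Webs of higher genus define formal Calabi–Yau neighbourhoods of curves, of the kind studied in [19], and we claim no little string interpretation for them. Extending (3.6) to generic masses and to $q\ne t$ would require the additional poles of the $Sp(N)$ integrals.

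## Appendix A: Notation and Identities

For a box $(i,j)\in\alpha$, let $\mathsf a=\alpha_i-j$, $\mathsf l=\alpha_j^t-i$ and $\mathsf h=\mathsf a+\mathsf l+1$. Put $\kappa_\alpha=2\sum_{(i,j)\in\alpha}(j-i)$ and

$$H_\alpha=\prod_\square\frac{q^{\mathsf h/2}}{1-q^{\mathsf h}},\qquad \hat Z_\alpha=\prod_\square\frac{q^{\mathsf a+1/2}\,t^{\mathsf l+1/2}}{(1-q^{\mathsf a}t^{\mathsf l+1})(1-q^{\mathsf a+1}t^{\mathsf l})},\qquad f_\alpha=\prod_\square q^{\mathsf a+1/2}\,t^{-\mathsf l-1/2}.$$

At $q=t$ we have $\hat Z_\alpha=H_\alpha^2$ and $f_\alpha=q^{\kappa_\alpha/2}$. The alphabets are $x_\alpha=\{t^{i-1/2}q^{-\alpha_i}\}_{i\ge1}$ and $y_\alpha=\{q^{i-1/2}t^{-\alpha_i^t}\}_{i\ge1}$.

The operators are defined by $L_0|\lambda\rangle=|\lambda|\,|\lambda\rangle$ and $\langle\lambda|\Gamma_-(x)|\mu\rangle=\langle\mu|\Gamma_+(x)|\lambda\rangle=s_{\lambda/\mu}(x)$. They satisfy [20]

$$\begin{gathered}z^{L_0}\Gamma_-(x)=\Gamma_-(zx)z^{L_0},\qquad \Gamma_+(y)z^{L_0}=z^{L_0}\Gamma_+(zy),\\ \Gamma_+(y)\Gamma_-(x)=\prod_{i,j}(1-x_iy_j)^{-1}\,\Gamma_-(x)\Gamma_+(y).\end{gathered} \tag{A.1}$$

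The contraction of two vertices is the Nekrasov factor [12]

$$J_{\alpha\beta}(Q)=\prod_{i,j}(1-Q\,y_{\alpha,i}\,x_{\beta,j})=c(Q)\prod_{w\in\mathsf N_{\alpha\beta}}(1-Qw), \tag{A.2}$$

where $\mathsf N_{\alpha\beta}$ consists of the monomials

$$q^{\alpha_i-j+\frac12}t^{\beta_j^t-i+\frac12}\ \ \text{for }(i,j)\in\alpha,\qquad q^{j-\beta_i-\frac12}t^{i-\alpha_j^t-\frac12}\ \ \text{for }(i,j)\in\beta.$$

At $q=t$, with $K_\alpha=\sum_{(i,j)\in\alpha}q^{j-i}$,

$$\sum_{w\in\mathsf N_{\alpha\beta}}w=K_\alpha+K_{\beta^t}+(q-2+q^{-1})K_\alpha K_{\beta^t}. \tag{A.3}$$

The elements of $\mathsf N_{\beta\alpha}$ are the inverses of those of $\mathsf N_{\alpha\beta}$. Since $\sum_{(i,j)\in\alpha}\beta_j^t=\sum_{(i,j)\in\beta}\alpha_j^t$, the product of the latter is $f_\alpha/f_\beta$. Therefore

$$\frac{J_{\alpha\beta}(Q)}{c(Q)}=(-Q)^{|\alpha|+|\beta|}\,\frac{f_\alpha}{f_\beta}\,\frac{J_{\beta\alpha}(Q^{-1})}{c(Q^{-1})}. \tag{A.4}$$

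Relabel the partitions in (2.7) as $\alpha_1,\dots,\alpha_{2r}$ in order, and let $p$ be the product of the parameters on the strip. Moving each $\Gamma_+$ repeatedly around the trace gives

$$\mathcal W=\prod_{k\ge1}(1-p^k)^{-1}\prod_{P:\,i\to j}J_{\alpha_i\alpha_j}(\gamma^{\epsilon_P}Q_P)^{(-1)^{|P|+1}}. \tag{A.5}$$

The product runs over forward paths $P$ of length $|P|\ge1$, including those that wind, and $Q_P$ is the product of their parameters. The exponent $\epsilon_P$ is $-1$ between two white vertices, $+1$ between two black vertices, and $0$ otherwise.

Finally set $q=t$ and define

$$\vartheta(z)=(z^{-1/2}-z^{1/2})\prod_{k\ge1}(1-p^kz)(1-p^k/z),\qquad \vartheta_{\alpha\beta}(z)=\prod_{w\in\mathsf N_{\alpha\beta}}\vartheta(zw).$$

For $i<j$, let $u_i/u_j$ be the product of the parameters between legs $i$ and $j$. Combining the paths $i\to j$ with the paths $j\to i$ yields

$$\mathcal W\prod_iH_{\alpha_i}=\mathcal W_\emptyset\prod_i\frac{\ell_i^{|\alpha_i|}\,f_{\alpha_i}^{(-1)^{i+1}/2}}{\prod_{\square\in\alpha_i}\vartheta(q^{\mathsf h})}\ \prod_{i<j}\vartheta_{\alpha_i\alpha_j}(u_i/u_j)^{(-1)^{j-i+1}}. \tag{A.6}$$

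Here $\mathcal W_\emptyset$ is the amplitude with empty partitions. The monomial $\ell_i$ is the product of $(u_a/u_b)^{(-1)^{b-a+1}/2}$ over all pairs $a<b$ that contain $i$. If $v$ is the $v$-edge between legs $i$ and $i+2$, then

$$\ell_{i+2}/\ell_i=Q_v^{-1}\ \text{ for white legs},\qquad \ell_{i+2}/\ell_i=Q_v\ \text{ for black legs}. \tag{A.7}$$

## References

[1] S. Hohenegger, A. Iqbal and S.-J. Rey, arXiv:1610.07916.

[2] B. Bastian, S. Hohenegger, A. Iqbal and S.-J. Rey, *Dual Little Strings and their Partition Functions*, arXiv:1710.02455.

[3] B. Haghighat and R. Sun, arXiv:1811.04938.

[4] B. Bastian, S. Hohenegger, A. Iqbal and S.-J. Rey, arXiv:1711.07921.

[5] B. Filoche, S. Hohenegger and T. Kimura, arXiv:2311.03858.

[6] A. Iqbal and A.-K. Kashani-Poor, hep-th/0410174; Y. Konishi and S. Minabe, math/0601352; M. Taki, arXiv:0805.0336; H. Awata and H. Kanno, arXiv:0805.0191.

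[7] H. Masur and J. Smillie, Ann. Math. **134** (1991) 455.

[8] S.-S. Kim, X. Li, F. Yagi and R.-D. Zhu, arXiv:2510.15662, and references therein.

[9] P. Aspinwall and D. Morrison, hep-th/9705104; H. Ahmed, P.-K. Oehlmann and F. Ruehle, arXiv:2311.02168.

[10] H.-C. Kim, M. Kim and Y. Sugimoto, arXiv:2301.04151.

[11] M. Aganagic, A. Klemm, M. Mariño and C. Vafa, hep-th/0305132; A. Okounkov, N. Reshetikhin and C. Vafa, hep-th/0309208.

[12] A. Iqbal, C. Kozçaz and C. Vafa, hep-th/0701156.

[13] N. Nekrasov and S. Shadchin, hep-th/0404225.

[14] J. Blum and K. Intriligator, hep-th/9705044.

[15] S. Nawata and R.-D. Zhu, arXiv:2107.03656.

[16] G. Schmithüsen, Experiment. Math. **13** (2004) 459.

[17] P. Hubert and S. Lelièvre, Israel J. Math. **151** (2006) 281; C. McMullen, Math. Ann. **333** (2005) 87.

[18] L. Bhardwaj, arXiv:2209.10548.

[19] J. Li, C.-C. M. Liu, K. Liu and J. Zhou, math/0408426.

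[20] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press (1995), Ch. I.5.
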